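\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Qu}{Question}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\claim}[1]{\medskip\noindent{\tt Claim #1}:}
\newcommand{\pf}{\par\noindent{\it Proof}. }
\title{The optimally large sets of coefficients of ternary cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $l\ge1$ be odd and $p>l+2$ a prime. We give a necessary and sufficient condition for the integers in $[-(p-l-2)/2,(p+l+2)/2]$ to form the coefficient set of a cyclotomic polynomial $\Phi_{pqr}$ with primes $r>q>p$. This determines, for every $p$, all coefficient sets of the largest possible size. Moree and Ro\c su showed that $p\ge l^2+3l+5$ suffices. We construct two further families and prove that no other set occurs. It follows that the number of possible $l$ is asymptotic to $cp$ with $c\approx0.1073$, and that for almost all $l$ the largest exceptional prime is asymptotic to $l^2$.
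\end{abstract}

\section{Introduction}
Write the $n$-th cyclotomic polynomial as $\Phi_n(x)=\sum_{k\ge0}a_n(k)x^k$. Let $A\{n\}=\{a_n(k):k\ge0\}$ be its coefficient set and $A(n)=\max_k|a_n(k)|$ its height. We consider ternary $n=pqr$, where $2<p<q<r$ are primes. Bachman \cite{B03} showed that two coefficients of $\Phi_{pqr}$ differ by at most $p$. By the jump one property $|a_{pqr}(k+1)-a_{pqr}(k)|\le1$ of Gallot and Moree \cite{GM2}, the set $A\{pqr\}$ consists of consecutive integers. It is called {\it optimally large} if it has $p+1$ elements. Up to sign it then equals
$$I(p,l)=\Big\{-\frac{p-l-2}2,\dots,\frac{p+l+2}2\Big\}$$
for some odd $l$ with $-1\le l<p-2$. The sign plays no role, by a result of Kaplan \cite{K}.

\begin{Lem}\label{sign}
If $r,s>pq$ are primes with $s\equiv-r\pmod{pq}$, then $A\{pqs\}=-A\{pqr\}$.
\end{Lem}

Call $(p,l)$ {\it admissible} if $A\{pqr\}=\pm I(p,l)$ for some primes $r>q>p$. Bachman \cite{B04} proved that $(p,-1)$ is always admissible. Sister Beiter's conjecture that $M(p):=\max_{q,r}A(pqr)\le(p+1)/2$ would allow no other pair, but it is false for $p\ge11$ \cite{GM1}. The corrected bound $M(p)\le2p/3$ was proved by Juran et al.\ \cite{J}, following Zhao and Zhang. It leaves about $p/6$ candidates for $l$.

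Moree and Ro\c su \cite{MR} showed that $(p,l)$ is admissible if $p\ge l^2+3l+5$, and more generally if condition (I) below holds. Kosyak et al.\ \cite{KMSZ} used this to obtain polynomials of prescribed height. To our knowledge no further admissible pairs have been published; see Bachman \cite{B26} for a recent account. We determine all of them.

\begin{Thm}\label{main}
Let $l\ge1$ be odd and $p>l+2$ a prime. Let $\gamma$ be the integer with
$$0<\gamma<p/2,\qquad (l+2)\gamma\equiv\pm2\pmod p.$$
Then $(p,l)$ is admissible if and only if at least one of the following holds:
\begin{itemize}
\item[{\rm(I)}] $l+2\le\gamma\le(p-l-2)/2$;
\item[{\rm(II)}] one of the four numbers $p\pm2\gamma$, $p\pm4\gamma$ has a prime divisor $w\equiv3\pmod4$ with $wl<p-2\gamma$.
\end{itemize}
In that case there is an infinite sequence of prime pairs $(q_j,r_j)$ with $q_{j+1}>q_j$ and $r_j>pq_j$ such that $A\{pq_jr_j\}=I(p,l)$, and likewise for $-I(p,l)$.
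\end{Thm}
{\it Proof}. Combine Theorem \ref{constr} (Section \ref{sconstr}), Theorem \ref{conv} (Section \ref{sconv}), Lemma \ref{sign} and Dirichlet's theorem. \qed

\medskip
For example, $(37,5)$ and $(97,9)$ satisfy (II), with $(\gamma,w)=(5,3)$ and $(9,7)$, but not (I). They give the sets $\{-15,\dots,22\}$ and $\{-43,\dots,54\}$. The pair $(113,11)$, which was tried without success in \cite{KMSZ}, has $\gamma=52$ and is not admissible.

\begin{cor}\label{thr}
The pair $(p,l)$ is admissible for every prime $p>l^2+2l+4$. If $p=l^2+2l+4$ is prime, then it is not.
\end{cor}

Our tool is a formula of Bachman, which we rewrite in Section \ref{sform} as a sum over an arithmetic progression in a torus. In Section \ref{simpl} we prove Corollary \ref{thr}, show that its bound is asymptotically sharp for almost all $l$, and count the admissible pairs.

\section{Bachman's formula}\label{sform}
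For real $x$ let $\langle x\rangle\in[0,p)$ be its residue modulo $p$. A {\it progression} with difference $(t,\theta)$ consists of $p$ points
$$(X_j,Y_j)=(X_0+jt,\,Y_0+j\theta)\in\mathbb Z/p\mathbb Z\times\mathbb R/p\mathbb Z,\qquad 0\le j<p,$$
with $p\nmid t$, together with a real number $T\in[0,p)$. Put $\chi(X,Y)=1$ if $\langle X\rangle+\langle Y\rangle\le T$, and $\chi(X,Y)=0$ otherwise. For integers $u,v$ put
$$\psi(X,Y)=\chi(X,Y)-\chi(X-u,Y+u),\quad S_{u,v}=\sum_{j=0}^{p-1}\big(\psi(X_j,Y_j)-\psi(X_j-v,Y_j)\big).$$
The next lemma restates Bachman's formula (see \cite[Section 4]{B26}). It is also a form of Kaplan's lemma \cite{K}.

\begin{Lem}\label{form}
Let $q,r>p$ be distinct primes, in either order. Let $qu\equiv rv\equiv1\pmod p$ and $prs\equiv1\pmod q$. For $0\le k<pqr$ we have $a_{pqr}(k)=S_{u,v}$, where
$$X_j=(k-j)uv,\qquad Y_j=(k-j)sp/q,\qquad T=k/(qr).$$
\end{Lem}
{\it Proof}. Modulo $x^{pqr}$ we have
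$$\Phi_{pqr}(x)\equiv(1+x+\dots+x^{p-1})(1-x^q)(1-x^r)\sum_{a,b,c\ge0}x^{aqr+bpr+cpq}.$$
Write $n\equiv x_nqr+y_npr\pmod{pq}$ with $0\le x_n<p$ and $0\le y_n<q$. For $n<pqr$ the coefficient of $x^n$ in the last sum is $1$ if $x_nqr+y_npr\le n$, and $0$ otherwise. Let $n$ be $k-j$ or $k-j-q$. Since $0\le k-n<pq$, the conditions for $n$ and $n-r$ are equivalent to
$$x_n+y_np/q\le T\qquad\mbox{and}\qquad x_{n-r}+(y_{n-r}p+1)/q\le T,$$
respectively. Now use $x_n=\langle nuv\rangle$, $y_np/q=\langle nsp/q\rangle$ and $(y_{n-r}p+1)/q=\langle nsp/q+u\rangle$. \qed

\medskip
From now on $1\le u\le v<p/2$. We represent each point with $0\le X<p$ and $-u\le Y<p-u$, and put $W=X+Y-T$. The point is {\it inner} if $Y<0$ and {\it outer} otherwise. Put $H=1$ if it satisfies the condition in Table 1, and $H=0$ if not.

\begin{center}
{\bf TABLE 1}\\[3pt]
\begin{tabular}{|c|c|c|}
\hline
range of $X$ & outer point & inner point\\
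\hline
$\cA=[0,u-1]$ & $W\le0$ & $W\le v-p$\\
$\cB=[u,v-1]$ & always & $W\le v-p$ or $W>0$\\
$\cC=[v,u+v-1]$ & $W>v$ & $W>0$\\
$\cD=[u+v,p-1]$ & never & $0<W\le v$\\
\hline
\end{tabular}
\end{center}

\begin{Lem}\label{table}
We have $S_{u,v}=\sum_jH(X_j,Y_j)-v$. In particular $-v\le S_{u,v}\le p-v$.
\end{Lem}
{\it Proof}. At an outer point $\psi=1$ if $X<u$ and $W\le0$. At an inner point $\psi=-1$ if $X\ge u$ and $W\le0$. In all other cases $\psi=0$. Hence $\psi(X,Y)-\psi(X-v,Y)$ equals $H$ on $\cA\cup\cD$, and $H-1$ on $\cB\cup\cC$. The latter set contains $v$ of the $X_j$. \qed

\medskip
These bounds on the coefficients are known \cite{B03,Bz}. What we need is the description of the extreme cases as $H\equiv0$ and $H\equiv1$. We make three observations.

\medskip\noindent{\it Perturbation}. Adding a small $\epsilon>0$ to $Y_0$ and $2\epsilon$ to $T$ changes no value of $H$. So we may assume that the progression is {\it generic}, meaning that $T>0$ and no $Y$ or $W$ is an integer.

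\medskip\noindent{\it Symmetry}. The map $(X,Y,T)\mapsto(u+v-1-X,-u-Y,p-1-T)$ interchanges $\cA$ and $\cC$. By Table 1 it preserves $H$ wherever the inequalities involved are strict.

\medskip\noindent{\it Ordering by abscissa}. Let $0<w<p$ with $wt\equiv1\pmod p$, and put $L=p/w$. For a suitable integer $j_0$, the point with $X\equiv x\pmod p$ has index
$$j(x)=wx+j_0-p\rho(x),\qquad\mbox{where }\rho(x)=\lfloor(wx+j_0)/p\rfloor.$$
We call it the point $x$, and write $Y(x)$ and $W(x)$ for its values of $Y$ and $W$. For any real $\lambda\equiv w\theta$ and $\mu\equiv-p\theta\pmod p$ there is a constant $y_0$ with
\begin{equation}\label{lm}
Y(x)\equiv y_0+\lambda x+\mu\rho(x)\pmod p,\qquad N:=\lambda+\mu/L\in\mathbb Z.
\end{equation}
Conversely, (\ref{lm}) always defines a progression. Its difference is $(t,Nt-\mu/p)$, which does not depend on $y_0$ and $j_0$.

\begin{Lem}\label{transfer}
Suppose that two progressions have the same difference $(t,\theta)$ with $t\equiv\pm uv\pmod p$, and that $H\equiv1$ on one and $H\equiv0$ on the other. Then for every large prime $q$ with $qu\equiv1\pmod p$ there is a prime $r>pq$ such that $A\{pqr\}=\{-v,\dots,p-v\}$.
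\end{Lem}
{\it Proof}. We may assume that both are generic and, after reversing their order if necessary, that $t\equiv-uv$. Choose $s$ prime to $q$ with $|\theta+sp/q|\le2p/q$. Choose a prime $r>pq$ with $rv\equiv1\pmod p$ and $prs\equiv1\pmod q$. For either progression there is a class of integers $k$ modulo $pq$ such that $kuv\equiv X_0\pmod p$ and $ksp/q$ is within $p/q$ of $Y_0$ modulo $p$. Take $k$ in this class with $|k/(qr)-T|\le p/r$. For large $q$ the progression of Lemma \ref{form} has the same values of $H$ as the given one. So $-v$ and $p-v$ are coefficients, and Lemma \ref{table} and the jump one property finish the proof. \qed

\section{The main construction}\label{sconstr}
Let $p,l,\gamma$ be as in Theorem \ref{main}. We put
$$g=l+2,\qquad v=(p-g)/2,\qquad h=v-u,\qquad d=p-u-v=g+h.$$
Thus $\cB$ and $\cD$ contain $h$ and $d$ integers, $v\gamma\equiv\pm1\pmod p$, and
\begin{equation}\label{dh}
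d-1=p/2-u+l/2,\qquad h+1=p/2-u-l/2.
\end{equation}

\begin{Lem}\label{arith}
{\rm1)} If $w\ge1$ is odd and $wl<p-2\gamma$, then $w\le\gamma\le v$ and $wg<p$.\\
{\rm2)} If {\rm(I)} fails, then $p\le l^2+2l+4$.
\end{Lem}
{\it Proof}. We have $g\gamma=mp\pm2$ with $m\ge1$.

1) By parity $wl\le p-2\gamma-2\le l\gamma$. This gives $\gamma\le v$, $w\le\gamma$ and $wg=wl+2w\le p-2$.

2) Let $\gamma<g$. If $m=1$, then $\gamma$ is odd, so $p\le gl+2$. If $m\ge2$, then $p\le g(g-1)/2+1\le gl+1$. Next let $\gamma>v$. Then $p-2\gamma\le l$, and the odd number $g(p-2\gamma)$ is $\pm4$ modulo $p$. So $p\le gl+4$. \qed

\begin{Thm}\label{constr}
Suppose that {\rm(I)} or {\rm(II)} holds. Then there is an integer $1\le u\le v$, given in the proof, such that for every large prime $q$ with $qu\equiv1\pmod p$ there is a prime $r>pq$ with $A\{pqr\}=I(p,l)$.
\end{Thm}
{\it Proof}. We give the two progressions required by Lemma \ref{transfer}.

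\medskip\noindent-{\tt Condition (I)}

\medskip\noindent This is the family of \cite{MR}. Take $u=\gamma$, $\kappa=u/(u+v)$, $T=v-1/2$ and $X=0,1,\dots,p-1$.

First let $Y=-\kappa(X-T)$, so that $W=(1-\kappa)(X-T)$. The points with $X<v$ are outer with $W<0$. As $g\le u$, we have $X-T<u+v$, so the other points are inner with $0<W<v$. Hence $H\equiv1$.

Next let $Y\equiv-\kappa(X+1/2)$. The points with $X<u+v$ are inner with $-v<W<0$, and the others are outer. Hence $H\equiv0$.

\medskip\noindent-{\tt Condition (II)}

\medskip\noindent Write $w=4n-1$ and $L=p/w$. By Lemma \ref{arith} we have $g<L$. Choose $u$, $\mu$ and a set $\cal M$ from Table 2.
\begin{center}
{\bf TABLE 2}\\[3pt]
\begin{tabular}{|c|c|c|c|c|}
\hline
case & $w$ divides & $u$ & $\mu$ & $\cal M$\\
\hline
(a) & $p\pm2\gamma$ & $p/2-(p\pm2\gamma)/(2w)$ & $p/2$ & $\mathbb Z$\\
(b) & $p\pm4\gamma$ & $(np\pm\gamma)/w$ & $3L/2$ & $\mathbb Z+(n-1)/2$\\
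\hline
\end{tabular}
\end{center}
Then $u$ is a positive integer with $uvw\equiv\pm1\pmod p$. From (\ref{dh}) and $wl<p-2\gamma$ we get
$$\begin{array}{llll}
\mbox{(a)} & d-1<L, & h+1>0, & u>p/2-L;\\
\mbox{(b)} & d-1<nL, & h+1>(n-1)L, & |u-nL|<L/2.
\end{array}$$
In particular $u\le v$. Write a real number $s$ as $mL+\phi$ with $m\in\cal M$ and $-L/2\le\phi<L/2$, and put $f(s)=\mu m-s/2$. Take
$$T=(p-1)/2,\qquad Y(x)\equiv-u/2+f(x-x^*),$$
where $x^*$ is $(p+u+v-1)/2$ or $(u+v-1)/2$. This has the form (\ref{lm}) with $N=(w-1)/2$ in case (a) and $N=1$ in case (b). So the two choices of $x^*$ give progressions with a common difference, and $t\equiv\pm uv$.

\claim{A} For $-p/2\le s<p/2$ one of the following holds modulo $p$.
\begin{itemize}
\item[(i)] $f(s)\equiv f_0$, where $|f_0|<u/2$ and $|s+f_0|<v/2$.
\item[(ii)] $|s|>(d-1)/2$ and ${\rm sgn}(s)f(s)\equiv F-|s|/2\in(u/2,p-u/2)$. Here $F<p/2+(h+1)/4$ whenever $|s|\le(p-h-1)/2$.
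\end{itemize}
{\it Proof}. In case (a) we have $|m|\le2n-1$. If $m$ is even, then $|s|\le p/2-L<u$, and (i) holds with $f_0=-s/2$. If $m$ is odd, then $|s|\ge L/2$, and (ii) holds with $F=p/2$.

In case (b) we have $f(s)=mL-\phi/2$. If $|m|\le(n-1)/2$, then $|f(s)|\le(2n-1)L/4<u/2$ and $|s+f(s)|\le(n-3/4)L<v/2$. Otherwise $|s|\ge nL/2$ and
$$u/2<(2n+1)L/4\le|f(s)|\le|s|+3L/4\le 3p/4<p-u/2.$$
Take $F=3|m|L/2$. If $|s|\le(p-h-1)/2$, then $|s|<3nL/2$ and so $|m|\le(3n-1)/2$. Hence $F\le p/2+(n-1)L/4<p/2+(h+1)/4$. \qed

\medskip
Let $x=x^*+s$ with $-p/2\le s<p/2$. The point $x$ is inner under (i), and then $|s|<(u+v)/2$. It is outer under (ii), and by symmetry we may then assume $0<s\le p/2$.

Let $x^*=(p+u+v-1)/2$. Under (i) we have $v<x<p+u$ and $x+Y-T=v/2+s+f_0\in(0,v)$, so $H=1$. Under (ii) we have $X=x-p\in\cA\cup\cB$. If $X\in\cA$, then $s\le(p-h-1)/2$ and
$$W=v/2+s/2+F-p<v/2-p/4<0.$$
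Thus $H\equiv1$.

Let $x^*=(u+v-1)/2$. Under (i) we have $X=x$ and $W=(v-p)/2+s+f_0\in(v-p,0)$, so $H=0$. Under (ii) we have $X=x\in\cC\cup\cD$. If $X\in\cC$, then $s\le(p-d-1)/2$ and
$$W=(v-p)/2+s/2+F<v/2+(p-g)/4=v.$$
Thus $H\equiv0$. \qed

\section{The converse}\label{sconv}
\begin{Thm}\label{conv}
If $(p,l)$ is admissible and {\rm(I)} fails, then {\rm(II)} holds.
\end{Thm}
The proof runs as follows.
\begin{itemize}
\item The extreme coefficient gives a progression with $H\equiv1$.
\item If $\rho$ is constant on $\cD$, we show that $w\equiv3\pmod4$ and $w\mid p\pm2\gamma$.
\item Otherwise a lattice point argument gives $N=1$. We then show that $w\equiv3\pmod4$ and $w\mid p\pm4\gamma$.
\end{itemize}
We use that $Y(x+m)-Y(x)$ takes at most two values modulo $p$ for fixed $m$. A special case of this fact is central to the argument of Zhao and Zhang given in \cite{J}.

\medskip\noindent{\it Proof of Theorem} \ref{conv}. By Lemma \ref{arith} we have $p\le l^2+2l+4$. If $l=1$, then $p\in\{5,7\}$, which is impossible since $M(5)=3$ \cite{Bl} and $M(7)=4$ \cite{ZZ}. Hence
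\begin{equation}\label{small}
g\ge5,\qquad v\le(g^2-3g+4)/2\le(g+1)(g-2)/2\le g(g-3).
\end{equation}
Let $A\{pqr\}=\pm I(p,l)$. Changing the sign of $u$ or $v$ in $S_{u,v}$ amounts to translating the progression and changing the sign of the sum. In Lemma \ref{form} we may also interchange $q$ and $r$. So there are $1\le u\le v'<p/2$ such that, up to a common sign, every coefficient is a sum $S_{u,v'}$ with $t\equiv\pm uv'$. Lemma \ref{table} forces $v'=v$ and gives a progression with $H\equiv1$, which we take to be generic.

Reversing its order if necessary, we have $w<p/2$, that is $L>2$. Note that $wu\equiv\pm\gamma\pmod p$. Call the step from $x$ to $x+1$ a {\it cut} if $\rho(x+1)>\rho(x)$. An interval $[x,x+m]$ contains $\lfloor m/L\rfloor$ or $\lceil m/L\rceil$ cuts, and no two consecutive steps are cuts. Call a point {\it low} if $0<\langle W\rangle<v$.

\claim{B} 1) The points of $\cD$ are inner. Every inner point is low, so it has a unique $\tilde X\equiv X\pmod p$ with $0<\tilde X+Y-T<v$. We have $u\le\tilde X<p+v$, and $\tilde X=X$ on $\cC\cup\cD$.\\
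2) If $x\in\cC$ and $x'\in\cA$ are both low, then $x'+p-x<u+v$.
\pf Table 1 at $X=u-1$ and $X=v$ gives $u-1<T<p-u$. So inner points outside $\cD$ have $-p<W<v$, and 1) follows from the table. In 2) we must have $W(x')<v-p$, so $x'+p<T+u+v$. Further $x$ is inner with $W>0$ or outer with $W>p$, and in both cases $x>T$. \qed

\medskip
Since $\cD\subset(T,T+u+v)$, we have $d\le u+v$. Hence $2u\ge g$ and $u\ge3$. The increments of $Y$ within $\cD$ are less than $u<p/2$ in absolute value. We can therefore choose $y_0,\lambda,\mu$ in (\ref{lm}) such that
$$\hat Y(x)=y_0+\lambda x+\mu\rho(x)$$
equals $Y(x)$ on $\cD$. Put $\hat W(x)=x+\hat Y(x)-T$. The symmetry of Section \ref{sform} preserves $w,\lambda,\mu$ and all our assumptions.

\medskip\noindent-{\tt First case: there is no cut in $\cD$}

\medskip\noindent Here $d-1<L$. Normalize $\rho=0$ on $\cD$ and put $y(x)=y_0+\lambda x$. Regard $\cD$ as a real interval. For all real $x\in\cD$ we have $-u<y(x)<0$ and $0<x+y(x)-T<v$. If $x,m$ are integers with $x-mL\in\cD$, then
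\begin{equation}\label{shift}
\rho(x)=m,\qquad Y(x)\equiv y(x-mL)+mNL\pmod p.
\end{equation}

\claim{C} The number $w$ is odd, and $w(p-2u)=p\pm2\gamma$, $wl<p-2\gamma$ and $w\le\gamma<g<L$.
\pf Suppose that $w$ is even, and let $x$ be $u-1$ or $v$. Then $x+p/2\in\cD$, so $Y(x)\equiv y(x+p/2)-Np/2$. For even $N$ the point $x$ is inner. For odd $N$ we have $W(x)\equiv x+p/2+y(x+p/2)-T$. So $u-1$ and $v$ are both low, contrary to Claim B.

Thus $w(p-2u)$ is odd and congruent to $\pm2\gamma$. Since $p-2u=2d-g\ge g$ and $d-1<L$, it lies in $(wl,2p-wl)$. So it equals $p\pm2\gamma$, and $wl<p-2\gamma$. The rest follows from Lemma \ref{arith} and the failure of (I). \qed

\claim{D} We have $w\ne1$.
\pf Let $w=1$. Then $u=\gamma<g$, so $d-1\ge v$. Comparing the ends of $\cD$ gives $|\lambda|<1$ and $|1+\lambda|<1$, so $-1<\lambda<0$. There is one cut modulo $p$, and by symmetry we may assume that it is not in $[v,p-1]$. Then $Y(v)=y(u+v)-\lambda u\in(-u,u)$ and $W(v)<W(u+v)<v$. So the point $v$ is inner, and $v>T$. As $p-1<T+u+v$, we get $g\le u$, a contradiction. \qed

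\claim{E} We have $w\equiv3\pmod4$.
\pf Suppose that $w=4k+1\ge5$. Claim C gives $g\ge7$ and $p\ge5g+2$. If $g=7$, then $w=5$, $p=37$ and $\gamma=5$, but $5\nmid37\pm10$. So $g\ge9$ and $p\ge47$. By Claim C,
$$u=2kL+\delta,\qquad|\delta|=\gamma/w\le(g-1)/5,\qquad 2kL=(p-L)/2\ge2p/5.$$
Put $i=\max\{0,\lceil\delta\rceil\}$, so that $2i+3\le g-1<u$. Choose $i'\in[i,i+3]$ such that $x_{-2}=v+i$ and $x_2=p+u-1-i'$ differ by a multiple $4\xi$ of $4$. Then $4\xi\ge u+v$. Put $x_m=x_{-2}+(m+2)\xi$ for $|m|\le2$. The numbers
$$x_{-2}+2kL=u+v+(i-\delta),\qquad x_2-2kL=p-1-(i'-\delta)$$
lie in $\cD$, and hence so do all the $x_m-mkL$. By (\ref{shift}) we have $Y(x_m)\equiv Y(x_0)+m\eta\pmod p$ for some real $\eta$. Since $L>d-1$, we have $x_{-2},x_{-1}\in\cC$, $x_0\in\cD$ and $x_1,x_2\in\cA+p$.

We first show that $x_{\pm2}$ are outer. Suppose that $x_{-2}$ is inner, and put $\beta=y(x_{-2}+2kL)-Y(x_{-2})$. By (\ref{shift}) we have $\beta\equiv2kNL\pmod p$, so $\beta\in L\mathbb Z$. Also $\beta>-u$ and $\beta+2kL<v$. As $u\le v<(2k+1)L$, it follows that $-2kL\le\beta\le0$. Now $Y(x_2)\equiv Y^*:=y(x_2-2kL)+\beta$, where $-2u<Y^*<0$ and $x_2+Y^*-T>0$. By Table 1 the point $x_2$ cannot be outer. So $x_{\pm2}$ are both low, contrary to Claim B. Thus $x_{-2}$ is outer, and by symmetry so is $x_2$.

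Put $y_+=-Y(x_0)$, $y_-=u-y_+$, $z_+=W(x_0)$ and $z_-=v-z_+$. Put $b=\langle2\eta\rangle$ and $b'=p-2\xi-b$. Table 1 at $x_{\pm2}$ gives
\begin{equation}\label{bb}
b>y_\pm,\qquad b'>z_\pm.
\end{equation}
If $\eta\equiv b/2$, then either $x_1$ is outer and $b>2y_+$, or it is inner and $b'>2z_++p-2v$. If $\eta\equiv(b+p)/2$, then either $x_1$ is inner and $b>2y_++p-2u$, or it is outer and $b'>2z_+$. The same holds for $x_{-1}$ with $y_-,z_-$. So for each sign
$$b>2y_\pm+\alpha\qquad\mbox{or}\qquad b'>2z_\pm+\alpha',$$
where $\alpha,\alpha'\ge0$ do not depend on the sign and $\alpha+\alpha'\ge p-2v$.

We combine this with (\ref{bb}). If the first alternative holds for both signs, then $b>u$ and $b'>v/2$. If the second does, then $b>u/2$ and $b'>v$. Otherwise $3b>2u+\alpha$ and $3b'>2v+\alpha'$. In every case
$$p-2\xi=b+b'>\min\{u+v/2,\ (p+2u)/3\}.$$
If $\delta>0$, then $v\ge u>2p/5$, so the left side is less than $3p/5$ and the right side is greater. If $\delta<0$, then $4\xi\ge p+u-v-4$, and we obtain $3u<p+4$ or $7u-3v<p+12$. But $u>(2p-g)/5$ gives $3u>p+(p-3g)/5\ge p+4$ and $7u-3v>13p/10>p+12$. \qed

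\medskip
By Claims C and E, some prime divisor of $w$ satisfies (II).

\medskip\noindent-{\tt Second case: there is a cut in $\cD$}

\claim{F} We have $N=\pm1$. If $-u<\hat Y(x)<0$, then $u\le x<p+v$ and $0<\hat W(x)<v$.
\pf The pairs $(j,Y)\in\mathbb Z\times\mathbb R$ with $Y\equiv Y_0+j\theta\pmod p$ form a translated lattice of covolume $p$. The inner points correspond to the set $\Omega$ of lattice points in the convex set $[0,p-1]\times(-u,0)$. On $\Omega$ the integer-valued function $\tilde X$ is injective. If $P_1+P_2=P_3+P_4$ in $\Omega$, then
\begin{equation}\label{fr}
\tilde X(P_1)+\tilde X(P_2)=\tilde X(P_3)+\tilde X(P_4).
\end{equation}
Indeed, the two sides are congruent modulo $p$, and they differ by less than $2v$ by Claim B. (So $\tilde X$ is a Freiman homomorphism.) In particular $\tilde X$ is affine on every line.

Consecutive points of $\cD$ differ by $e=(w,\lambda)$ or, at a cut, by $e'=(w-p,\lambda+\mu)$. Both steps occur, and both increase $\tilde X$ by $1$. So $e$ is primitive and not parallel to $e'$. Take three consecutive points of $\cD$ using both steps. If $\tilde X$ is affine on their triangle, then by injectivity the triangle contains no other lattice point. As $\det(e,e')=pN$, this gives $N=\pm1$. It therefore suffices to show that $\tilde X$ is affine on $\Omega$. For then $\tilde X=x$ at every point $(j(x),\hat Y(x))$ of $\Omega$, and Claim B applies.

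Let $\Pi$ be a non-degenerate parallelogram with vertices in $\Omega$. Let $E$ be $\tilde X$ minus the affine function that agrees with it at the vertices. For $P\in\Omega\cap\Pi$ there is a vertex $V$ with $2P-V\in\Pi$, and $E(2P-V)=2E(P)$ by (\ref{fr}). Since $\Omega$ is finite, $E=0$ on $\Omega\cap\Pi$. Suppose moreover that $\Pi$ is fundamental. Then for every $P\in\Omega$ there is a vertex $V$ with $(P+V)/2\in\Omega$, and $E$ has the value $E(P)/2$ there. By finiteness again, $E=0$ on $\Omega$.

If some cut in $\cD$ is neither its first nor its last step, then three consecutive steps $e,e',e$ give a parallelogram in $\Omega$. By the above, $\tilde X$ is affine on it. So it is fundamental, and we are done.

Otherwise $\cD$ contains $g-3\ge2$ consecutive steps $e$, and $|1+\lambda|<v/(g-3)\le g$ by (\ref{small}). Choose the origin so that $0,\pm e\in\Omega$. We may assume that $\Omega$ contains no fundamental parallelogram. Suppose that $\Omega$ has a point on a given side of the line $\mathbb Re$. The triangle formed by this point and $\pm e$ contains a lattice point $Q$ on the nearest parallel lattice line. If $ae+bQ\in\Omega$ with $a\ne0$ and $b\ge1$, then ${\rm sgn}(a)e+Q\in\Omega$ by convexity, which gives a fundamental parallelogram. So all points of $\Omega$ on this side are multiples of $Q$.

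It remains to treat the case where there are also points on the other side, all multiples of some $Q'$. By convexity $Q+Q'=2P+\epsilon e$ with $P\in\Omega\cap\mathbb Ze$ and $\epsilon\in\{0,\pm1\}$. The number $\tilde X(Q)+\tilde X(Q')-2\tilde X(P)-\epsilon$ is a multiple of $p$, of absolute value less than $2v+|1+\lambda|<p$. So it vanishes, and $\tilde X$ is affine on $\Omega$. \qed

\claim{G} We have $N=1$ and
\begin{equation}\label{WW}
\hat W(x)<-p\quad(-d\le x<u),\qquad\hat W(x)>v-p\quad(v\le x<p).
\end{equation}
{\it Proof}. If $N=-1$, then $\hat W$ is an affine function of $j$. Let $j_1$ and $j_1+w-p$ be the indices at the two ends of a cut in $\cD$. All points with index between these are low. The remaining indices form $w-1$ consecutive residues modulo $p$, so one of any two points $x,x+1$ is low. Taking $x=v$ and $x=u-2$ contradicts Claim B.

So $N=1$, and $\hat Y(x+p)=\hat Y(x)+p$. The increments of $\hat Y$ are less than $u$ in absolute value. Claim F therefore gives $\hat Y(x)<-u$ for $x<u$ and $\hat Y(x)>0$ for $x\ge p+v$. On $\cA$ we get $\hat Y\le Y-p$ and $\hat W\le W-p<-p$. On $\cC$ we get $\hat Y>-p$. Hence $\hat W\ge W-p>v-p$ at its outer points and $\hat W\ge W>0$ at its inner points. On $\cD$ and $\cD-p$ the inequalities are clear. \qed

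\medskip
If $[x,x']$ has length $m$ and contains $\nu$ cuts, then the increments over it are
\begin{equation}\label{incr}
\Delta\hat Y=\nu L+\lambda\sigma,\quad\Delta\hat W=2\nu L+(1+\lambda)\sigma,\quad\sigma=m-\nu L=\frac{j(x')-j(x)}w.
\end{equation}
Let $n-1\ge1$ be the number of cuts in $\cD$.

\claim{H} The number $w$ is odd, $\mu>0$, and the intervals $[v,p-1]$ and $[u-1,v]$ contain $(w-1)/2$ and $n$ cuts, respectively.
\pf Let $v<m<p-v$. By (\ref{WW}) we have $\Delta\hat W>p$ on $[u-1,u-1+m]$, and $\Delta\hat W<p$ on every subinterval of $[v,p-1]$ of length $m$. Recall that $\Delta\hat W=(1+\lambda)m+\mu\nu$. So $\mu\ne0$, the latter intervals all contain the same number $\nu_m$ of cuts, and the former contains $\nu_m+{\rm sgn}(\mu)$.

The sequence of steps in $[v,p-1]$ thus has the periods $v+1$ and $v+2$. So its first $g-2$ and last $g-2$ steps are all of one kind, and none of them is a cut. Hence $\nu_m=\nu$ does not depend on $m$. For $m=(p\pm l)/2$ the number $m/L$ lies strictly between $\nu$ and $\nu+{\rm sgn}(\mu)$, and therefore so does $w/2$. It follows that $w$ is odd and that these two integers are $(w\pm1)/2$.

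The last $g-2$ steps of $\cD$ and (\ref{small}) give
\begin{equation}\label{lam}
|\lambda|<(g+1)/2,\qquad|1+\lambda|<(g+1)/2.
\end{equation}
Consequently there is no pair $x\le u+v$, $x'\ge p-1$ with
\begin{equation}\label{pair}
-u<\hat Y(x)<-u+\lambda,\qquad-\lambda<\hat Y(x')<0.
\end{equation}
Indeed, such a pair would have $\hat W(x')-\hat W(x)>d-1+u-2\lambda>v$, contrary to Claim F. If $\mu<0$, then $\hat Y$ passes from $-\infty$ to $\infty$ with increments at most $\lambda$, and such a pair exists. So $\mu>0$ and $\nu=(w-1)/2$. Finally, $[u-1,v]$ contains $(\nu+1)+(n-1)-\nu=n$ cuts. \qed

\medskip
We now know that $d-1<nL$ and $h+1>(n-1)L$. By (\ref{dh}) this means that $|wu-(w+1-2n)p/2|<(p-wl)/2$. Therefore
\begin{equation}\label{end}
wu=(w+1-2n)p/2\pm\gamma,\qquad wl<p-2\gamma,
\end{equation}
and $g<L$ by Lemma \ref{arith}.

\claim{I} We have $w=4n-1$.
\pf Consider $[u-1,v]$ and the largest interval around it with the same $n$ cuts. The latter lies in $[-d,p-1]$, because $\cD$ and $\cD-p$ contain cuts. By (\ref{WW}) both intervals have $\Delta\hat W>v$. The first has $\sigma<0$ and the second has $\sigma>L-2>0$. So (\ref{incr}) gives $v<2nL$, and $wL=2v+g<(4n+1)L$.

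It remains to show that $w>4n-3$. Let $[a,b]$ be the largest interval around $\cD$ with the same $n-1$ cuts.

Let $\lambda>0$, so that $\hat Y$ is increasing. Since there is no pair (\ref{pair}), we have $\hat Y(a)>-u$ or $\hat Y(b)<0$. By symmetry we may assume the former. Then $\Delta\hat W<v$ on $[a,p-1]$ by Claim F. We have $j(a)<w$, and Claim H gives $j(p-1)\ge j(p-1)-j(v)=(p+wl)/2$. So $\sigma>L/2$ for this interval, and $p/2>v>(2n-3/2)L$, as required.

Let $\lambda\le0$. Let $b'$ be the point just before the first cut in $\cD$, and $a'$ the point just after the last one. Then $j(a),j(a')<w$ and $j(b),j(b')\ge p-w$. By (\ref{incr}) and (\ref{lam}),
$$0>\hat Y(p-1)\ge\hat Y(b)\ge\hat Y(b')+(n-1)L-|\lambda|>-u.$$
Similarly $-u<\hat Y(a)<0$. So $\Delta\hat Y<u$ and $\Delta\hat W<v$ on both $[a,b]$ and $[b',a']$. These intervals have $n-1$ cuts, and $\sigma>L-2$ and $\sigma<2-L$, respectively. Hence
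$$u+v>3(n-1)L+(|\lambda|+|1+\lambda|)(L-2)\ge(3n-2)L-2.$$
Adding $d=h+g>(n-1)L+g-1$ gives $p>(4n-3)L$. \qed

\medskip
By (\ref{end}) and Claim I we have $4wu=(w+1)p\pm4\gamma$. So $w$ divides $p\pm4\gamma$, and some prime divisor of $w$ satisfies (II). This proves Theorem \ref{conv}. \qed

\section{Implications for the range and the number of admissible pairs}\label{simpl}
For odd $l\ge1$ let $P(l)$ be the largest prime $p$ for which $(p,l)$ is not admissible. The next result contains Corollary \ref{thr}.

\begin{Thm}
We have $P(l)\le l^2+2l+4$, with equality if this number is prime. For every $\epsilon>0$, the odd $l$ with $P(l)<(1-\epsilon)l^2$ have density zero.
\end{Thm}
{\it Proof}. The upper bound follows from Lemma \ref{arith} and Theorem \ref{main}. Suppose that $p=mg+4$ is prime with $0<m<g$. Then $m$ is odd and $p-2\gamma=m\le l$, so (I) and (II) both fail. Taking $m=l$ gives the case of equality.

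Fix a small $\eta>0$. The main theorem of Bombieri, Friedlander and Iwaniec \cite{BFI} implies that, for $Q^2/2\le x\le Q^2$,
$$\sum_{Q<g\le2Q,\ 2\nmid g}\Big|\pi(x;g,4)-\frac{\pi(x)}{\varphi(g)}\Big|\ll\frac{x(\log\log x)^2}{(\log x)^3}.$$
Apply this with $x=(1-2\eta)Q^2$ and $x=(1-\eta)Q^2$. A modulus $g$ with no prime $p\equiv4\pmod g$ between these values contributes $\gg_\eta Q/\log Q$ to one of the two sums. So there are $o(Q)$ such moduli. For all other odd $g\in(Q,(1+\eta)Q]$ we get $P(l)>(1-2\eta)(1+\eta)^{-2}l^2$. Since $\eta$ is arbitrary, the result follows. \qed

\medskip
Condition (I) holds for asymptotically $p/12$ values of $l$, see \cite{MR}. We can now count all admissible values. Below $w$ and $w'$ run over the primes congruent to $3$ modulo $4$. Put $\delta_3=2/3$, and $\delta_w=4/w$ for $w>3$.

\begin{Thm}
As $p\to\infty$, the number of $l$ for which $(p,l)$ is admissible is asymptotic to $cp$, where
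$$c=\frac1{12}+\sum_w\frac{\delta_w}{2w(w+2)}\prod_{w'<w}(1-\delta_{w'})\approx0.1073.$$
\end{Thm}
{\it Proof}. Recall that $v\gamma\equiv\pm1\pmod p$. By Weil's estimate, incomplete Kloosterman sums over an arithmetic progression are $O(\sqrt p\log p)$, cf.\ \cite{CGMZ}. So the $(p-3)/2$ points $(x,y)=(l/p,\gamma/p)$ become uniformly distributed in $[0,1]\times[0,1/2]$, jointly with the class of $\gamma$ to any fixed modulus. Condition (I) corresponds to the triangle $x\le y\le(1-x)/2$, of area $1/12$.

A proportion $\delta_w$ of the classes $\gamma$ modulo $w$ makes one of $p\pm2\gamma$, $p\pm4\gamma$ divisible by $w$. Let $w$ be the least prime for which this happens. By Lemma \ref{arith}, (II) holds and (I) fails precisely if $\gamma<g$ and $wl<p-2\gamma$. This corresponds to the triangle $y<x$, $wx+2y<1$, of area $1/(2w(w+2))$. The primes $w>w_0$ contribute at most $p/w_0$ values of $l$ in total. Now let $w_0\to\infty$. \qed

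\medskip
Thus about $64\%$ of the sets $I(p,l)$ allowed by the bound $M(p)\le2p/3$ occur, and the others do not. Theorem \ref{main} determines the optimally large sets, but it does not list all the polynomials that have them.

\begin{Qu}
Given an admissible pair $(p,l)$, which prime pairs $(q,r)$ satisfy $A\{pqr\}=I(p,l)$?
\end{Qu}

\end{document}
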